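\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\ee}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\shuf}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title{Free Integro-Differential Algebras without Regularity}
\author{Claude}
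\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Regensburger and Rosenkranz constructed the free commutative integro-differential algebra on a regular differential algebra. We construct it on every commutative differential algebra, for any weight and any base ring. We give a necessary and sufficient condition for their tensor normal form to exist. It shows that two of their three regularity requirements can be dropped. We also treat the free object on a set, where this normal form fails over the integers. Over any base ring and for any weight, this object is a free module and embeds in an algebra of Hurwitz series. In weight zero we give an explicit basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and earlier work}

An integro-differential algebra carries a derivation, an integral operator and the evaluation that the two determine. The notion arose in the algebraic treatment of boundary problems~\cite{RoRe}. Guo, Regensburger and Rosenkranz~\cite{GRR} gave it a weight $\lambda$, so that it covers differences and sums as well. The free commutative integro-differential algebra $\ID(A)$ on a differential algebra $(A,d)$ records all relations among nested integrals or sums of elements of $A$ that follow from the axioms alone.

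The main theorem of that paper~\cite[Theorem~4.6]{GRR} is the normal form
\begin{equation}\label{eq:grr}
\ID(A)=\bigoplus_{n\ge0}A_\ee\ot A\ot A_T^{\ot n},
\end{equation}
where $A_\ee$ is a copy of $A$ holding the initial values.\footnote{We use the numbering of the arXiv version of~\cite{GRR}. There the inner tensor products are over the base ring. They must be taken over $\ker d$ when that ring is larger, because the integral is linear over the constants.} It assumes that $A$ is \textbf{regular}, which consists of three requirements:
\begin{itemize}
\item[(R1)] $\ker d$ has a linear complement in $A$;
\item[(R2)] $dA$ has a linear complement $A_T$ in $A$;
\item[(R3)] if $\lambda\ne0$, then $A_T$ is closed under multiplication.
\end{itemize}
These exclude basic examples. Formal Laurent series at infinity with the difference operator violate (R3), and differential polynomials over $\ZZ$ violate (R2).

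Later work has kept hypotheses of this kind. The closest is that of Raab and Regensburger~\cite{RaRe}. They construct the free object of weight zero in a larger category, where the evaluation need not be multiplicative, assuming (R1) and (R2) over the constants. Gr\"obner-Shirshov bases have been used for free objects on a set~\cite{GGZ,GGR} and for noncommutative free objects on an algebra~\cite{LQQZ}. As pointed out in~\cite[Remark~7]{RaRe}, the constructions of~\cite{GGZ,GGR} need a base ring containing $\QQ$, and that of~\cite{RaRe} does not apply to differential polynomials over $\ZZ$. Our goal is to describe $\ID(A)$ without these restrictions.

\subsection{Main results and outline}

Let $A$ be a commutative differential algebra of any weight over a commutative ring $\bfk$. Put $K=\ker d$ and $C=A/dA$.
\begin{itemize}
\item With no hypothesis, $\ID(A)$ is a sum of tensor powers modulo two explicit families of linear relations (Theorem~\ref{thm:free}).
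\item We determine exactly when a normal form of the shape~\eqref{eq:grr} exists. Requirement (R2) over $K$ suffices by itself, so nothing is needed when $K$ is a field. For $A$ flat over $K$, we also determine exactly when the associated graded algebra has this shape, in terms of the modules $\Tor_1^K(C,C^{\ot n})$ (Theorem~\ref{thm:main}).
\item For differential polynomials over $\ZZ$ even the graded formula is false. Nevertheless, for all $\bfk$ and $\lambda$, the free object on a set is a free $\bfk$-module, and it is realized by generic Hurwitz series. For $\lambda=0$ we give one explicit basis valid over every $\bfk$ (Theorem~\ref{thm:set}).
\end{itemize}

Several ingredients come from earlier work. The copy $A_\ee$ and the recursion for the integral are from~\cite{GRR}. In weight zero, our linear relations are Chen's relations for iterated integrals with an exact integrand~\cite{Ch}. In weight zero over a field of constants, the graded formula is a form of the standard computation for his reduced bar construction; see~\cite[Section~7]{Ha}. The proof of Lemma~\ref{lem:nonzero} follows the idea of Rota's standard Baxter algebra~\cite{Ro,GK2}.

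Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:free} gives the general construction. Section~\ref{sec:normal} states and proves the normal form theorem and then gives examples. Section~\ref{sec:set} treats free objects on a set.

\section{Integro-differential algebras with weight}\label{sec:prelim}

\subsection{Definitions and basic properties}

Fix a commutative ring $\bfk$ and $\lambda\in\bfk$. All algebras are commutative and unitary, and $\NN$ contains $0$.

\begin{defn}
\begin{enumerate}
\item A \textbf{differential algebra} is a $\bfk$-algebra with a linear operator $d$ such that $d(1)=0$ and
\[
d(xy)=d(x)y+\sigma(x)d(y),\qquad\text{where }\sigma:=\id+\lambda d.
\]
\item A \textbf{Rota-Baxter algebra} is an algebra with a linear operator $P$ such that
\begin{equation}\label{eq:rb}
P(x)P(y)=P\big(xP(y)+P(x)y+\lambda xy\big).
\end{equation}
\item An \textbf{integro-differential algebra} is a differential algebra $(R,D)$ with a linear operator $\Pi$ such that $D\Pi=\id$ and the \textbf{evaluation} $E:=\id-\Pi D$ is multiplicative.
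\end{enumerate}
\end{defn}

The map $\sigma$ is an algebra endomorphism. By~\cite[Theorem~2.5]{GRR}, Item~(c) agrees with the definition used there, and it implies that $\Pi$ satisfies Eq.~\eqref{eq:rb} and is linear over the constants $\ker D=\operatorname{im}E$. Clearly $E\Pi=0$.

The \textbf{free integro-differential algebra} $\ID(A)$ on a differential algebra $A$ comes with a differential algebra homomorphism $A\to\ID(A)$. It is characterized as follows: every differential algebra homomorphism from $A$ to an integro-differential algebra $R$ extends uniquely to an integro-differential homomorphism $\ID(A)\to R$.

\subsection{Mixable shuffles and Hurwitz series}

Let $L$ be a $\bfk$-algebra and $B$ an $L$-algebra. By~\cite{GK1}, the free Rota-Baxter $L$-algebra on $B$ is
\[
\RB_L(B)=\bigoplus_{n\ge0}B^{\ot_L(n+1)},\qquad P(v)=1\ot v.
\]
Its product is the mixable shuffle product. It is determined by Eq.~\eqref{eq:rb} and the rule that $B$ acts on the first tensor factor, so that $b\ot v=bP(v)$. We say that $b_0\ot\dots\ot b_n$ has \textbf{depth} $n$. If $(B,d)$ is a differential $L$-algebra, then by~\cite{GK3} so is $\RB_L(B)$, with
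\begin{equation}\label{eq:D}
D(b)=db,\qquad D(b\ot v)=db\ot v+\sigma(b)v,\qquad DP=\id.
\end{equation}

The algebra $H(L)$ of \textbf{Hurwitz series} is $L^\NN$ with the product
\[
(gh)(m)=\sum_{i=0}^m\sum_{j=0}^{m-i}\binom mi\binom{m-i}j\lambda^ig(m-j)h(i+j).
\]
It is an integro-differential algebra with $D$ the left shift and $\Pi$ the right shift~\cite[Proposition~3.2]{GRR}. For an integro-differential algebra $R$ with constants $L$, the \textbf{Taylor map} is
\[
\tau\colon R\to H(L),\qquad \tau(f)(m)=ED^m(f).
\]
It is a homomorphism of differential $L$-algebras, because $H(L)$ is the cofree differential algebra on $L$~\cite{GK3}. It also commutes with $\Pi$, because $E\Pi=0$ and $D\Pi=\id$.

\section{Free objects on arbitrary differential algebras}\label{sec:free}

We first adjoin integrals to an algebra whose initial values are prescribed. We then choose the initial values universally.

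\subsection{Augmented differential algebras}

\begin{defn}
An \textbf{augmented differential algebra} over a $\bfk$-algebra $L$ is a differential $L$-algebra $(B,d)$ together with an $L$-algebra homomorphism $e\colon B\to L$. We write $I=\ker e$, so that $B=L\oplus I$.
\end{defn}

No compatibility between $e$ and $d$ is assumed. Put $S=\RB_L(B)$. The tensors of positive depth span an ideal, so extending $e$ by zero on them gives an algebra homomorphism $e\colon S\to L$. Let $\theta=PD-\id+e$. By Eq.~\eqref{eq:D},
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta(f)&=1\ot df-f+e(f),\\
\theta(f\ot v)&=1\ot df\ot v-f\ot v+1\ot\sigma(f)v
\end{aligned}
\end{equation}
for $f\in B$ and $v\in S$. Let $N$ be the smallest $P$-stable $B$-submodule of $S$ containing $\theta(S)$. Thus $N$ is the linear span of the elements
\begin{equation}\label{eq:rel}
\begin{gathered}
u\ot b\ot df-u\ot b(f-e(f)),\\
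u\ot b\ot df\ot v-u\ot bf\ot v+u\ot b\ot\sigma(f)v,
\end{gathered}
\end{equation}
where $b,f\in B$ and $u,v$ are pure tensors, with $u$ possibly empty. Define
\[
F(B):=S/N.
\]
It is clear from~\eqref{eq:rel} that $L'\ot_LF(B)=F(L'\ot_LB)$ for every $L$-algebra $L'$.

\begin{prop}\label{pp:aug}
The submodule $N$ is an ideal stable under $P$ and $D$. With the induced operators, $F(B)$ is an integro-differential algebra with constants $L$ and evaluation $e$.

If $R$ is an integro-differential algebra and $g\colon B\to R$ is a homomorphism of differential $\bfk$-algebras with $ge=Eg$, then $g$ extends uniquely to an integro-differential homomorphism $F(B)\to R$.
\end{prop}

\begin{proof}
The set $N'=\{z\in S\mid zS\subseteq N\}$ is an ideal contained in $N$. To see that $N'=N$, we check that it contains $\theta(S)$ and is $P$-stable.

Let $z\in\theta(S)$. Since $DP=\id$ and $De=0$, we have $Dz=0$. Hence $\theta(zP(y))=P(zy)-zP(y)$, and so
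\[
z\cdot bP(y)=b\big(P(zy)-\theta(zP(y))\big)\qquad(b\in B,\ y\in S).
\]
As $zB\subseteq N$, induction on depth gives $zS\subseteq N$. Next let $z\in N'$. Then $P(z)B\subseteq N$ and
\[
P(z)\cdot bP(y)=bP\big(zP(y)+P(z)y+\lambda zy\big).
\]
Induction on depth gives $P(z)S\subseteq N$. Thus $N=N'$ is an ideal.

The set $\{z\in N\mid Dz\in N\}$ contains $\theta(S)$, is $P$-stable, and is a $B$-submodule by the Leibniz rule. So it equals $N$. Likewise $e(N)=0$, since $e\theta=0$ and $eP=0$. Hence $D$, $P$ and $e$ pass to $F(B)$, and $L$ embeds in $F(B)$. There we have $DP=\id$ and $\id-PD=e$, which is multiplicative with image $L$.

Given $g$, the equation $ge=Eg$ shows that $g(L)\subseteq\ker D$. So $R$ is a Rota-Baxter $L$-algebra, and $g$ extends to a Rota-Baxter homomorphism $\tilde g\colon S\to R$. From $\tilde g(b\ot v)=g(b)\Pi(\tilde gv)$ we get $D\tilde g=\tilde gD$ by Eq.~\eqref{eq:D}, and $E\tilde g=\tilde ge$ by $E\Pi=0$. Therefore $\tilde g\theta=(\Pi D-\id+E)\tilde g=0$, and $\tilde g$ kills $N$. The extension is unique because $B$ generates $F(B)$ as a Rota-Baxter algebra.
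\end{proof}

We write $\Pi$ for the operator induced by $P$ on $F(B)$. The next lemma is needed in Section~\ref{sec:set}.

\begin{lemma}\label{lem:gen}
If $G$ generates the $L$-algebra $B$, then $N$ is the smallest $P$-stable ideal of $S$ containing $\theta(G)$.
\end{lemma}

\begin{proof}
That ideal lies in $N$. We compute modulo it. If $f\equiv e(f)+P(df)$ and $g\equiv e(g)+P(dg)$, then Eq.~\eqref{eq:rb} gives
\[
fg\equiv e(fg)+P(g\,df+f\,dg+\lambda\,df\,dg)=e(fg)+P(d(fg)).
\]
So the $f\in B$ with $\theta(f)\equiv0$ form an $L$-subalgebra, which must be $B$. Using Eq.~\eqref{eq:rb} again,
\[
fP(v)\equiv\big(e(f)+P(df)\big)P(v)\equiv P\big(df\,P(v)+fv+\lambda\,df\,v\big).
\]
This says that $\theta(f\ot v)\equiv0$.
\end{proof}

\subsection{Construction of $\ID(A)$}

Let $(A,d)$ be a differential algebra and $K$ a $\bfk$-subalgebra of $\ker d$. Let $\ee\colon A\to A_\ee$ be an isomorphism onto a copy of the $K$-algebra $A$. Then
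\begin{equation}\label{eq:B}
B:=A_\ee\ot_KA,\qquad d(\ee(a)\ot b)=\ee(a)\ot db,\qquad e(\ee(a)\ot b)=\ee(ab)
\end{equation}
is an augmented differential algebra over $A_\ee$. We abbreviate $1\ot a$ to $a$ and $\ee(a)\ot1$ to $\ee(a)$ in $B$.

\begin{theorem}\label{thm:free}
For every differential algebra $A$ we have
\[
\ID(A)=F(B)=\Big(\bigoplus_{n\ge0}A_\ee\ot_KA^{\ot_K(n+1)}\Big)\Big/N,
\]
where $N$ is the linear span of the elements~\eqref{eq:rel}. The ring of constants of $\ID(A)$ is $A_\ee$, and $A\to\ID(A)$ is injective.
\end{theorem}

\begin{proof}
Let $f\colon A\to R$ be a differential algebra homomorphism to an integro-differential algebra. The algebra homomorphisms $Ef$ and $f$ agree on $K$. So $g(\ee(a)\ot b)=E(f(a))f(b)$ defines a differential algebra homomorphism $B\to R$ with $ge=Eg$, and Proposition~\ref{pp:aug} extends it to $F(B)$.

In $F(B)$ we have $E(a)=\ee(a)$. This forces every extension of $f$ to restrict to $g$, which gives uniqueness. It also shows that $A$ embeds.
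\end{proof}

\section{Normal forms}\label{sec:normal}

\subsection{The depth filtration and the statement of Theorem~\ref{thm:main}}

Let $B$ be an augmented differential algebra over $L$, and put $C_B=B/dB$. Let $F_n\subseteq F(B)$ be the span of the images of the tensors of depth at most $n$. Then $F_mF_n\subseteq F_{m+n}$.

By~\eqref{eq:rel}, the class of $b_0\ot\dots\ot b_n$ in $F_n/F_{n-1}$ vanishes if some $b_i$ with $i\ge1$ lies in $dB$. Moreover, the term with $\lambda$ in Eq.~\eqref{eq:rb} has lower depth than the other terms. Write $\Sh(V)=\bigoplus_{n\ge0}V^{\ot n}$ for the ordinary shuffle algebra of a module $V$. For every weight we thus obtain a surjective homomorphism of graded $B$-algebras
\[
\gamma\colon B\ot_L\Sh(C_B)\longrightarrow\gr F(B).
\]

Recall that a submodule is \textbf{pure} if its inclusion remains injective after tensoring with any module. Direct summands are pure, and so are submodules with flat quotient.

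\begin{theorem}\label{thm:main}
Let $(A,d)$ be a differential algebra of any weight. Put $K=\ker d$, $C=A/dA$ and $B=A_\ee\ot A$, with all tensor products over $K$.
\begin{enumerate}
\item If $dA$ is pure in $A$, then $\gamma\colon B\ot\Sh(C)\to\gr\ID(A)$ is an isomorphism.
\item If $A$ is flat over $K$, then $\gamma$ is an isomorphism if and only if
\[
A\ot\Tor_1^K(C,C^{\ot n})=0\quad\text{for all }n\ge1.
\]
\item There is a $B$-module isomorphism $\ID(A)\cong B\ot\Sh(C)$ preserving $1$ if and only if there is a $K$-linear map $q\colon A\to B$ with
\[
q(da)=a-\ee(a)\quad\text{for all }a\in A.
\]
\item If $A=dA\oplus A_T$ as $K$-modules, then such a map $q$ exists, and the natural map
\[
\bigoplus_{n\ge0}A_\ee\ot A\ot A_T^{\ot n}\longrightarrow\ID(A)
\]
is bijective. The operations on the left side are those of Proposition~\ref{pp:split}.
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:main}}

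In the first three steps, $B$ is any augmented differential algebra over $L$, and tensor products are over $L$. Call an $L$-linear map \textbf{stably injective} if its tensor product with $B^{\ot j}$ is injective for every $j\ge0$.

\subsubsection{Adjoining one layer of integrals}

To prove that $\gamma$ is injective, we build a module in which nested integrals can be told apart. An \textbf{augmented module} is a $B$-module $M$ with an element $1_M$ and $L$-linear maps $D\colon M\to M$ and $e\colon M\to L$ such that
\begin{gather*}
D(bm)=d(b)m+\sigma(b)Dm,\qquad e(bm)=e(b)e(m),\\
D1_M=0,\qquad e(1_M)=1.
\end{gather*}
Put $M^+=\ker e$ and $C_M=M/DM$. Then $M=L1_M\oplus M^+$ and $DM=DM^+$.

\begin{lemma}\label{lem:layer}
For every augmented module $M$ there are an augmented module $M'$, a morphism $\iota\colon M\to M'$ and an $L$-linear map $p\colon M\to(M')^+$ with $Dp=\iota$, such that the following hold.
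\begin{enumerate}
\item We have $M'/\iota M\cong B\ot C_M$ by $b\,p(m)\mapsto b\ot\bar m$. This induces $C_{M'}\cong C_B\ot C_M$.
\item If $D\colon M^+\to M$ and $d\ot\id\colon I\ot C_M\to B\ot C_M$ are stably injective, then so are $\iota$ and $D\colon(M')^+\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ act on $B\ot M$ through the first factor. On $M\oplus(B\ot M)$ define
\[
D(m,\,b\ot n)=(Dm+\sigma(b)n,\ db\ot n),\qquad e(m,\,b\ot n)=e(m).
\]
With the element $(1_M,0)$ this is an augmented module, because $\sigma$ is multiplicative and $d(ab)=d(a)b+\sigma(a)db$. Let $Z$ be the $B$-submodule spanned by the elements
\[
z(b,m)=(-bm,\ b\ot Dm),\qquad b\in B,\ m\in M^+.
\]
Then $Dz(b,m)=z(db,m)$ and $e(Z)=0$, so the quotient $M'$ by $Z$ is an augmented module. Let $\iota(m)$ and $p(m)$ be the classes of $(m,0)$ and $(0,1\ot m)$. Then $Dp=\iota$ on $M$, and $pD=\iota$ on $M^+$.

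(a) The first isomorphism is immediate from the definition of $Z$. Under it, $D$ acts as $d\ot\id$. The second follows because $DM'\supseteq\iota M$.

(b) The map $\iota$ is the pushout of $\id\ot D\colon B\ot M^+\to B\ot M$ along the multiplication $B\ot M^+\to M$. Tensor products preserve pushouts, and a pushout of an injective module map is injective. So $\iota$ is stably injective.

Since $L1_{M'}+pM$ contains $\iota M$, Item~(a) gives
\[
(M')^+/pM\cong M'/(L1_{M'}+pM)\cong(B/L)\ot C_M\cong I\ot C_M.
\]
We obtain a commutative diagram with exact rows:
\[
\begin{CD}
M@>{p}>>(M')^+@>>>I\ot C_M@>>>0\\
@| @VV{D}V @VV{d\ot\id}V\\
M@>{\iota}>>M'@>>>B\ot C_M@>>>0.
\end{CD}
\]
The rows remain exact after tensoring with $B^{\ot j}$. In the tensored diagram, an element killed by the middle arrow maps to zero on the right, so it has the form $p(m)$. Then $\iota(m)=0$, and hence $m=0$.
\end{proof}

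\subsubsection{The associated graded algebra}

\begin{prop}\label{pp:gr}
Consider the maps
\[
\delta_n=d\ot\id\colon I\ot C_B^{\ot n}\to B\ot C_B^{\ot n},\qquad n\ge0.
\]
If all $\delta_n$ are stably injective, then $\gamma$ is bijective. If $\gamma$ is bijective, then all $\delta_n$ are injective.
\end{prop}

\begin{proof}
Assume that the $\delta_n$ are stably injective. Put $M_0=B$ and $M_{n+1}=M_n'$. By Lemma~\ref{lem:layer} and induction, $C_{M_n}=C_B^{\ot(n+1)}$, and the maps $D\colon M_n^+\to M_n$ and $M_n\to M_{n+1}$ are stably injective. Let $M$ be the union of the $M_n$.

The map $D\colon M^+\to M$ is injective, and it is surjective because $Dp=\iota$. Its inverse $\Pi$ restricts to $p$ on each $M_n$ and satisfies $\Pi Dm=m-e(m)1_M$. Define a $B$-linear map $\rho\colon S\to M$ by
\[
\rho(b)=b1_M,\qquad \rho(b\ot v)=b\,\Pi(\rho(v)).
\]
Then $\rho P=\Pi\rho$ and $e\rho=e$, while $\rho D=D\rho$ by Eq.~\eqref{eq:D}. Hence $\rho\theta=0$, so $\rho$ factors through $F(B)$ and sends $F_n$ into $M_n$. By Lemma~\ref{lem:layer}(a) and induction, the class of $\rho(b_0\ot\dots\ot b_n)$ in $M_n/M_{n-1}=B\ot C_B^{\ot n}$ is $b_0\ot\bar b_1\ot\dots\ot\bar b_n$. Thus $\gr\rho$ is a left inverse of the surjection $\gamma$.

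Conversely, assume that $\gamma$ is bijective and $\delta_n(x)=0$. If $n=0$, the image of $x$ in $F(B)$ equals $e(x)+\Pi(dx)=0$, so $x=0$. If $n\ge1$, let $y\in F_n$ represent $\gamma(x)$. By Eq.~\eqref{eq:D} we have $Dy\in F_{n-1}$. Since $y=Ey+\Pi Dy$, it follows that $\gamma(x)\in\gamma(1\ot C_B^{\ot n})$. As $B=L\oplus I$, this forces $x=0$.
\end{proof}

\subsubsection{The split case}

\begin{prop}\label{pp:split}
Let $q\colon B\to I$ be $L$-linear with $qd=\id-e$. Put $T=\id-dq$ and $B_T=T(B)$. Then
\[
S_T:=\bigoplus_{n\ge0}B\ot B_T^{\ot n}
\]
maps bijectively onto $F(B)$. On $S_T$, the derivation is given by Eq.~\eqref{eq:D} and the integral by the recursion
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi(b)&=q(b)+1\ot T(b),\\
\Pi(b\ot v)&=q(b)\ot v-\Pi\big(\sigma(q(b))v\big)+1\ot T(b)\ot v.
\end{aligned}
\end{equation}
The product of $x,y\in S_T$ is $\nu(xy)$, where $xy$ is the mixable shuffle product and $\nu\colon S\to S_T$ is given by $\nu(b)=b$ and $\nu(b\ot v)=b\,\Pi(\nu(v))$.
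\end{prop}

\begin{proof}
The map $d\colon I\to B$ has the left inverse $q$. So $B=dB\oplus B_T$, and $\gamma$ is bijective by Proposition~\ref{pp:gr}. Identify $B_T$ with $C_B$. Then $S_T\to F(B)$ is a filtered map whose associated graded map is $\gamma$, so it is bijective.

The module $S_T$ is stable under $D$ and under multiplication by $B$. To obtain Eq.~\eqref{eq:Pi}, write $b=d(q(b))+T(b)$ and use Eq.~\eqref{eq:theta} with $f=q(b)$. The recursion terminates because $\sigma(q(b))v$ lies in $S_T$ and has smaller depth than $b\ot v$. Finally, induction on depth gives $\nu(x)\equiv x\pmod N$ for all $x\in S$, which proves the product formula.
\end{proof}

\subsubsection{Completion of the proof}

Now let $B$ be as in Eq.~\eqref{eq:B} with $K=\ker d$, and take tensor products over $K$. We have $C_B=A_\ee\ot C$ and
\[
I\cong B/A_\ee\cong A_\ee\ot(A/K)\cong A_\ee\ot dA.
\]
Under these identifications, the tensor product of $\delta_n$ with $j$ copies of $B$ over $A_\ee$ is the inclusion $dA\to A$ tensored with $A^{\ot(j+1)}\ot C^{\ot n}$.

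(a) If $dA$ is pure, all these maps are injective, and Proposition~\ref{pp:gr} applies.

(b) If $A$ is flat, the kernel of this map is $A^{\ot(j+1)}\ot\Tor_1^K(C,C^{\ot n})$. It vanishes for $n=0$, and it vanishes for all $j$ once it does for $j=0$. Both implications now follow from Proposition~\ref{pp:gr}.

(c) Given an isomorphism, projection to the summand $B$ yields a $B$-linear map $r\colon\ID(A)\to B$ with $r(1)=1$. Put $q(a)=r(\Pi(a))$. Then $q(da)=r(a-\ee(a))=a-\ee(a)$. Conversely, given $q$, extend it $A_\ee$-linearly to $B$ and compose with $\id-e$. The result maps $B$ to $I$ and satisfies $qd=\id-e$. So Proposition~\ref{pp:split} applies, with $B_T\cong A_\ee\ot C$.

(d) For $a\in A$ and $t\in A_T$, put $q(da+t)=a-\ee(a)$. This is well defined, because $a=\ee(a)$ in $B$ when $a\in K$. Proposition~\ref{pp:split} applies with $B_T=A_\ee\ot A_T$. \qed

\begin{remark}
In the situation of (d), for $s,t\in A_T$ we have
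\[
(1\ot s)(1\ot t)=1\ot s\ot t+1\ot t\ot s+\lambda\big(1\ot T(st)+q(st)\big).
\]
The term $q(st)$ is what makes (R3) unnecessary. If $A$ is regular over $K$, then $S_T$ is closed under mixable shuffles, and we recover~\cite[Theorem~4.6]{GRR}. Our map $q$ is then $Q-\ee Q$, where $Q$ is the quasi-antiderivative used there.
\end{remark}

\subsection{Consequences and examples}

The first corollary extends~\cite[Proposition~4.11]{GRR}, which concerns differential polynomials. A weight zero analogue for generalized evaluations is in~\cite{RaRe}.

\begin{coro}\label{co:poly}
Suppose that $K=\ker d$ is a $\QQ$-algebra and that $C$ is a free $K$-module; for instance, let $K$ be a field of characteristic zero. Let $(t_i)$ be elements of $A$ lifting a totally ordered basis of $C$. Then, for any weight, $\ID(A)$ is the polynomial algebra over $A_\ee\ot_KA$ on the elements
\[
\Pi(t_{i_1}\Pi(t_{i_2}\cdots\Pi(t_{i_n})\cdots)),\qquad i_1\cdots i_n\text{ a Lyndon word}.
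\]
\end{coro}

\begin{proof}
By Radford's theorem~\cite{Rad}, the shuffle algebra of a free module over a $\QQ$-algebra is the polynomial algebra on the Lyndon words in an ordered basis. By Theorem~\ref{thm:main}(a), the leading terms of the monomials in the displayed elements form a $B$-basis of $\gr\ID(A)$. So the monomials form a $B$-basis of $\ID(A)$.
\end{proof}

When the initial values lie in a field, a normal form always exists. The next corollary applies to $L\ot_{A_\ee}\ID(A)$ for every $A$ and every homomorphism from $A_\ee$ to a field $L$.

\begin{coro}
Let $B$ be an augmented differential algebra over a field $L$. Put $J_0=0$, let $J_{n+1}$ be the ideal generated by $\{f\in I\mid df\in J_n\}$, and let $J=\bigcup_nJ_n$. Then $F(B)=F(B/J)$, and Proposition~\ref{pp:split} applies to $B/J$.
\end{coro}

\begin{proof}
By induction, the $J_n$ form an increasing chain of $d$-stable ideals inside $I$. They vanish in $F(B)$, since $f=\Pi(df)$ there for $f\in I$. So every tensor with a factor in $J$ vanishes in $F(B)$, and $F(B)=F(B/J)$. The map $d\colon I/J\to B/J$ is injective, so it has a linear left inverse.
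\end{proof}

\begin{exam}\label{ex:all}
We write $\bfk\{X\}$ for the free differential algebra on a set $X$. It is the polynomial algebra in the variables $x_n=d^nx$ for $x\in X$ and $n\in\NN$~\cite{GK3}.
\begin{enumerate}
\item Let $\bfk=\QQ$, $A=\QQ((1/x))$ and $df=f(x+1)-f(x)$, so that $\lambda=1$. With $\partial=d/dx$ we have $d=\partial\circ\sum_{n\ge0}\partial^n/(n+1)!$, and the second factor is bijective on $A$. Hence $K=\QQ$, and $dA$ consists of the series without a term in $1/x$. Every complement of $dA$ is therefore a line. The only line in the field $A$ that is closed under multiplication is $\QQ$, which lies in $dA$. So $A$ is not regular. Corollary~\ref{co:poly} shows that $\ID(A)$ is the polynomial algebra over $A_\ee\ot A$ in the harmonic sum $\Pi(1/x)$.

\item Let $A=\ZZ\oplus V$, where $V^2=0$ and $V$ is free on $v_0,v_1,\dots$. Put $dv_i=v_i-2v_{i+1}$, with any weight. Then $K=\ZZ$ and $C=\ZZ\oplus\ZZ[1/2]$ is flat, so $\gamma$ is bijective. However, there is no map $q$ as in Theorem~\ref{thm:main}(c). Composing it with the map $B\to A$ that kills $\ee(V)$ would split the inclusion $dA\to A$, and $C$ does not embed in a free abelian group.

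\item Let $A=\ZZ\{x\}$ and $\lambda=0$. Then $K=\ZZ$, and the class of $x_0x_1=\frac12d(x_0^2)$ has order two in $C$; compare~\cite[Remark~7]{RaRe}. Since $\Tor_1^\ZZ$ is left exact, $\Tor_1^\ZZ(C,C)\neq0$. By Theorem~\ref{thm:main}(b), $\gamma$ is not injective.

\item Let $\lambda$ be invertible in $\bfk$. Then $\bfk\{X\}$ is the polynomial algebra in the elements $\sigma^n(x)$. Its monomials other than $1$ fall into disjoint infinite chains $m,\sigma m,\sigma^2m,\dots$, where $m$ is divisible by some $x\in X$. So $K=\bfk$, and these initial monomials together with $1$ span a complement of the image of $d$. Theorem~\ref{thm:main}(d) applies.
\end{enumerate}
\end{exam}

\section{Free integro-differential algebras on a set}\label{sec:set}

By Example~\ref{ex:all}(c), free objects on a set need a different method over a general base ring. We express them as direct limits of free Rota-Baxter algebras.

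\subsection{Notation and the statement of Theorem~\ref{thm:set}}

Let $\ID(X)=\ID(\bfk\{X\})$. By Theorem~\ref{thm:free} with $K=\bfk$, its ring of constants is the polynomial algebra
\[
L=\bfk[c_{x,n}\mid x\in X,\ n\in\NN],\qquad c_{x,n}=E(x_n).
\]
Let $Y=\{o\}\sqcup X$, where the extra letter $o$ stands for the integrand $1$, and put $o_n=1$. For a word $w=y^1\cdots y^r$ over $Y$ and $n\in\NN$, define
\[
[w]_n=\Pi\big(y^1_n\,\Pi(y^2_n\cdots\Pi(y^r_n)\cdots)\big).
\]
The empty word gives $1$. Call a word \textbf{essential} if it begins with a letter of $X$ or has two adjacent letters from $X$.

\begin{theorem}\label{thm:set}
Let $\bfk$ be any commutative ring, $\lambda\in\bfk$, and $X$ any set.
\begin{enumerate}
\item The Taylor map $\ID(X)\to H(L)$ is injective. Thus $\ID(X)$ is the integro-differential subalgebra of $H(L)$ generated by the series $(c_{x,0},c_{x,1},\dots)$ for $x\in X$.
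\item $\ID(X)$ is a free $\bfk$-module and a flat $L$-module.
\item If $\lambda=0$, then $\ID(X)$ is a free $L$-module with basis
\[
\{[w]_0\mid w\text{ any word}\}\ \cup\ \{[w]_n\mid n\ge1,\ w\text{ essential}\}.
\]
\end{enumerate}
\end{theorem}

By (a), an identity holds in all commutative integro-differential $\bfk$-algebras of weight $\lambda$ as soon as it holds in those of Hurwitz series.

\subsection{The proof of Theorem~\ref{thm:set}}

\subsubsection{A direct limit}

Let $S_n=\RB_L(L[x_n\mid x\in X])$, the free Rota-Baxter $L$-algebra on the derivatives of order exactly $n$. Define homomorphisms of Rota-Baxter $L$-algebras
\[
\varphi\colon S_n\to S_{n+1},\qquad x_n\mapsto c_{x,n}+P(x_{n+1}).
\]

\begin{lemma}\label{lem:limit}
We have $\ID(X)=\varinjlim S_n$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:gen} with $G=\{x_n\mid x\in X,\ n\in\NN\}$. It shows that a homomorphism from $\ID(X)$ to a Rota-Baxter $L$-algebra is the same as a family $(r_{x,n})$ in that algebra with $r_{x,n}=c_{x,n}+P(r_{x,n+1})$. The direct limit has the same universal property.
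\end{proof}

Each $S_n$ is a free $L$-module, so $\ID(X)$ is flat over $L$.

Put $L_n=\bfk[c_{x,i}\mid x\in X,\ i<n]$. Every element of $\ID(X)$ is represented, for some $n$, by an $L_n$-linear combination of tensors of monomials in $S_n$. Indeed, we may start with any representative and apply $\varphi$ until $L_n$ contains its original coefficients.

\subsubsection{The basis in weight zero}

Let $\lambda=0$. Identify a word $y^1\cdots y^r$ with the tensor $1\ot y_n^1\ot\dots\ot y_n^r\in S_n$. These tensors form a basis of an $L$-submodule $W_n$. On $W_n$ the product is the shuffle product $\shuf$, and $P$ prefixes the letter $o$. So $W_{n+1}$ is a Rota-Baxter subalgebra, and it contains the elements $\varphi(x_n)$. Hence $\varphi(S_n)\subseteq W_{n+1}$, and
\begin{equation}\label{eq:W}
\ID(X)=\varinjlim W_n.
\end{equation}

On words, with juxtaposition denoting concatenation, $\varphi$ fixes the empty word and satisfies
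\[
\varphi(ow)=o\,\varphi(w),\qquad
\varphi(xw)=c_{x,n}\,o\,\varphi(w)+o\,(x\shuf\varphi(w))\quad(x\in X).
\]
Well-order $Y$ with $o$ least. Order words first by length and then lexicographically; this is a well-order. Let $s$ be the injective substitution $o\mapsto o$, $x\mapsto ox$. We claim that
\begin{equation}\label{eq:lead}
\varphi(w)=s(w)+\text{a combination of smaller words}.
\end{equation}

We use induction on the length. The step from $w$ to $ow$ is clear. For the step to $xw$, note that every nonempty word in $\varphi(w)$ begins with $o$. So $x\shuf\varphi(w)$ equals $x\,\varphi(w)$ plus words that begin with $o$ and are no longer than $x\,s(w)$. Its largest word is therefore $x\,s(w)$, with coefficient $1$. The words in $o\,\varphi(w)$ are shorter than $ox\,s(w)$. This proves Eq.~\eqref{eq:lead}.

A word lies in the image of $s$ exactly when each of its letters from $X$ is immediately preceded by $o$, that is, when it is not essential. By Eq.~\eqref{eq:lead}, the elements $\varphi(w)$ together with the essential words form an $L$-basis of $W_{n+1}$. Now Eq.~\eqref{eq:W} gives Theorem~\ref{thm:set}(c).

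\subsubsection{The Taylor map over a domain}

\begin{lemma}\label{lem:nonzero}
If $\bfk$ is a domain and $\lambda\ne0$, then $\tau$ is injective on $\ID(X)$.
\end{lemma}

\begin{proof}
The maps $E_j=E\sigma^j$ are $L$-algebra homomorphisms $\ID(X)\to L$, and they vanish on $\ker\tau$. From $\sigma\Pi=\Pi+\lambda\,\id$ and $E\Pi=0$ we get $E_j\Pi=\lambda\sum_{i<j}E_i$. For monomials $m_0,\dots,m_l$ in the variables $x_n$, it follows that
\[
E_j(m_0\ot\dots\ot m_l)=\lambda^l\sum_{j>j_1>\dots>j_l\ge0}E_j(m_0)E_{j_1}(m_1)\cdots E_{j_l}(m_l).
\]
For fixed $n$, the elements $\zeta_{x,j}=E_j(x_n)=\sum_{i\le j}\binom ji\lambda^ic_{x,n+i}$ are algebraically independent over $L_n$. Indeed, over the fraction field of $\bfk$ they arise from the $c_{x,n+j}$ by an invertible triangular substitution.

Represent a nonzero $f\in\ID(X)$ by an $L_n$-linear combination of such tensors, and let $r$ be the least depth that occurs. Then $E_r$ kills the tensors of depth greater than $r$. It sends the tensors of depth $r$ to $\lambda^r$ times pairwise distinct monomials in the $\zeta_{x,j}$. Hence $E_r(f)\ne0$.
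\end{proof}

\begin{lemma}\label{lem:zero}
If $\lambda=0$, then $\tau$ is injective on $\ID(X)$.
\end{lemma}

\begin{proof}
Fix $n$. For an $L_n$-linear combination $v$ of words, put $\langle v\rangle=\tau([v]_n)$. By Eq.~\eqref{eq:W} and the observation after Lemma~\ref{lem:limit}, it suffices to show that $\langle v\rangle=0$ implies $v=0$.

Let $t^{[m]}=\Pi^m(1)\in H(L)$, so that $t^{[i]}t^{[j]}=\binom{i+j}it^{[i+j]}$. Put $\xi_o=1$ and
\[
\xi_y=\tau(y_n)=\sum_{m\ge0}c_{y,n+m}t^{[m]}\qquad(y\in X).
\]
Fix $x\in X$, and let $\partial_m$ apply $\partial/\partial c_{x,n+m}$ to each coefficient of a series. This is an $L_n$-linear derivation of $H(L)$ that commutes with $\Pi$. It sends $\xi_x$ to $t^{[m]}$ and the other $\xi_y$ to zero.

Consider sequences $(G_m)_{m\ge0}$ in $H(L)$ of the form
\begin{equation}\label{eq:G}
G_m=\sum_{i\ge0}h_it^{[m+i]},\qquad h_i\in H(L)\text{ independent of }m.
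\end{equation}
The sum is finite in each coefficient. Call a sequence \textbf{small} if it has such an expression with $h_0=0$. The small sequences form an $H(L)$-module. We need two facts.

First, the sequence determines $h_0$. Indeed,
\[
G_m(m+r)=\sum_{i=0}^r\binom{m+r}{r-i}h_i(r-i),
\]
and the $r$-th forward difference of the right side with respect to $m$ is $h_0(r)$.

Second, $\Pi$ sends every sequence~\eqref{eq:G} to a small one. This follows from
\[
\Pi(h\,t^{[m]})=\sum_{j\ge0}(-1)^jD^j(h)\,t^{[m+1+j]},
\]
whose two sides have the same derivative and zero constant term.

For a letter $y$ and a word $w$ we have
\[
\partial_m\langle yw\rangle=\Pi\big(\partial_m(\xi_y)\langle w\rangle+\xi_y\,\partial_m\langle w\rangle\big).
\]
By the second fact and induction on length, $(\partial_m\langle v\rangle)_m$ is small for every $v$.

Now let $\langle v\rangle=0$. We use induction on the maximal length of a word in $v$. Write $v=a+\sum_{y\in Y}y\,v_y$ with $a\in L_n$. The constant term of $\langle v\rangle$ is $a$, so $a=0$. Applying $D$ gives
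\begin{equation}\label{eq:sum}
\sum_{y\in Y}\xi_y\langle v_y\rangle=0.
\end{equation}
Applying $\partial_m$ to this equation shows that the sequence $(\langle v_x\rangle t^{[m]})_m$ is small. By the first fact, $\langle v_x\rangle=0$. This holds for every $x\in X$, so Eq.~\eqref{eq:sum} gives $\langle v_o\rangle=0$ too. By induction all $v_y$ vanish.
\end{proof}

\subsubsection{Arbitrary base rings}

Let $\Lambda=\ZZ[z]$. Let $U$ be the algebra $\ID(X)$ over $\Lambda$ of weight $z$, and let $L_\Lambda$ be its ring of constants. For a $\Lambda$-module $M$, the maps $\id\ot ED^m$ together give a natural map
\[
\tau_M\colon M\ot_\Lambda U\to(M\ot_\Lambda L_\Lambda)^\NN.
\]
Regard $\bfk$ as a $\Lambda$-algebra by $z\mapsto\lambda$. By Theorem~\ref{thm:free}, $\bfk\ot_\Lambda U$ is the algebra $\ID(X)$ over $\bfk$, and $\tau_\bfk$ is its Taylor map. So Theorem~\ref{thm:set}(a) is a case of the following lemma.

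\begin{lemma}\label{lem:all}
The map $\tau_M$ is injective for every $\Lambda$-module $M$.
\end{lemma}

\begin{proof}
For $M=\Lambda/\mathfrak p$ with $\mathfrak p$ prime, this is Lemma~\ref{lem:nonzero} or Lemma~\ref{lem:zero}.

Let $M'\subseteq M$ be a submodule for which $\tau_{M'}$ is injective. Since $L_\Lambda$ is free over $\Lambda$, the target of $\tau_{M'}$ embeds in that of $\tau_M$. Hence an element of $\ker\tau_M$ that comes from $M'\ot U$ is zero. If $\tau_{M/M'}$ is also injective, then every element of $\ker\tau_M$ comes from $M'\ot U$, so $\tau_M$ is injective.

A finitely generated $\Lambda$-module has a finite filtration with quotients of the form $\Lambda/\mathfrak p$, so the lemma holds for it. In general, each element of $M\ot U$ comes from $M'\ot U$ for some finitely generated $M'\subseteq M$, and the lemma follows.
\end{proof}

It remains to prove freeness over $\bfk$. By base change it suffices to show that $U$ is free over $\Lambda$. We use two known results.
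\begin{itemize}
\item Over a Noetherian ring $\Lambda$, a countably generated pure submodule of a product $\Lambda^\Omega$ is projective. Indeed, such a product is flat and Mittag-Leffler, both properties pass to pure submodules, and a countably generated flat Mittag-Leffler module is projective~\cite[Part~II, Section~2]{RG}.
\item Over a Noetherian domain, a projective module that is not finitely generated is free~\cite{Ba}.
\end{itemize}

Let $\Omega$ be the product of $\NN$ with the set of monomials of $L_\Lambda$. Taking coefficients of the Taylor map gives $U\to\Lambda^\Omega$. For every $M$, the composite
\[
M\ot U\to M\ot\Lambda^\Omega\to M^\Omega
\]
is injective by Lemma~\ref{lem:all}. So $U$ is a pure submodule of $\Lambda^\Omega$.

Give $x_n$ and $c_{x,n}$ degree $x$ in the free commutative monoid on $X$. The maps $d$, $\sigma$ and $e$ preserve degrees, so the span of~\eqref{eq:rel} is homogeneous and $U$ is graded. Each homogeneous component involves finitely many elements of $X$ and is therefore countably generated. As a direct summand of $U$, it is pure in $\Lambda^\Omega$, and hence projective. Thus $U$ is projective. It is not finitely generated, because the elements $\Pi^m(1)$ have linearly independent Taylor series. So $U$ is free, and Theorem~\ref{thm:set} is proved. \qed

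\subsection{An example in nonzero weight}

In Theorem~\ref{thm:set}(b), flatness over $L$ cannot be improved to projectivity. So the freeness over $L$ in Item~(c) does not extend to arbitrary weight.

\begin{exam}
Let $\bfk=\mathbb F_p[z]$, $\lambda=z$ and $X=\{x\}$. Let $R=\bfk\ot_L\ID(X)$, where all $c_{x,n}$ are sent to $0$. In $\bfk\{X\}$ we have
\[
\lambda\,d(f^p)=(f+\lambda\,df)^p-f^p=\lambda^p(df)^p,
\]
so $d(f^p)=\lambda^{p-1}(df)^p$. In $R$ this gives $x_n^p=\lambda^{p-1}\Pi(x_{n+1}^p)$. Hence $x_0^p$ is divisible by every power of $\lambda$.

On the other hand, $x_0^p\ne0$ in $R$. Indeed, after inverting $\lambda$, Example~\ref{ex:all}(d) makes $L\ot\bfk\{X\}$ an $L$-direct summand of $\ID(X)$, so $\bfk[1/\lambda]\{X\}$ embeds in $R[1/\lambda]$. Thus $R$ is not contained in a free $\bfk$-module, and $\ID(X)$ is not projective over $L$.
\end{exam}

\begin{remark}
We close with the limits of these results. For general $A$, Theorem~\ref{thm:free} gives all linear relations but does not select canonical representatives. Theorem~\ref{thm:main} says when representatives of the shape~\eqref{eq:grr} exist. For general $\lambda$, the proof of Theorem~\ref{thm:set}(b) does not exhibit a $\bfk$-basis, and it would be useful to find one over $\ZZ[z]$. Finally, our algebras are commutative and our evaluations are multiplicative. We do not treat the noncommutative setting of~\cite{GGR,LQQZ} or the generalized evaluations of~\cite{RaRe}.
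\end{remark}

\end{document}
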